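\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{rmrk}[thrm]{Remark}
\newtheorem{dfn}[thrm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Om}{\Omega}
\newcommand{\bG}{\mathbb G}
\newcommand{\p}{\partial}
\newcommand{\nh}{\nabla_H}
\newcommand{\sul}{\Delta_H}
\newcommand{\sij}{\sum_{i,j=1}^m}
\newcommand{\cH}{\mathcal H}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Second derivative estimates in Carnot groups]
{A short proof of the geometric second derivative estimates in Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Garofalo's identity relating the horizontal
Hessian of a function that vanishes on the boundary of a domain in a
Carnot group to the horizontal mean curvature of that boundary. The
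proof consists of one integration by parts and one tangential
differentiation. It works in every step and for all $C^2$ functions,
with no condition on their sign. We recover his two commutator
estimates for $H_2$-convex functions in step two, and show that the
second one holds in every bounded $C^2$ domain: neither starlikeness
nor bounded horizontal mean curvature is needed.
\end{abstract}

\maketitle

\section{\textbf{Introduction and statement of the results}}\label{S:I}

The purpose of this paper is to simplify the proofs of the three main
results of Garofalo's paper \cite{G}, namely Theorems 1.1, 1.6 and 1.8
there. The first is an integral identity, on which the other two rest.
Its Euclidean model is the classical formula
\[
\int_\Om \big\{(\Delta u)^2-\|\nabla^2u\|^2\big\}\,dx
=\int_{\p\Om} H\,|\nabla u|^2\,d\sigma ,
\]
where $u=0$ on $\p\Om$ and $H$ is the sum of the principal curvatures,
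see \cite[Section 3.1]{Gr} and \cite{R}.

Let $\bG$ be a Carnot group, and let $X_1,\dots,X_m$ be an orthonormal
basis of its horizontal left-invariant vector fields. We write
\[
\nh u=\sum_{i=1}^m X_iu\,X_i,\qquad \sul u=\sum_{i=1}^m X_i^2u,\qquad
\nh^2u=\Big[\frac{X_iX_ju+X_jX_iu}{2}\Big],
\]
and $\|\cdot\|$ is the Hilbert--Schmidt norm. The horizontal mean
curvature $\cH$ and the perimeter measure $\sigma_H$ are defined in
Section \ref{S:prelim}. Throughout, $\Om\subset\bG$ is a bounded open
set of class $C^2$. The main result is the following.

\begin{thrm}\label{T:main}
Let $\bG$ have arbitrary step. If $u\in C^2(\overline\Om)$ and $u=0$ on
$\p\Om$, then
\begin{equation}\label{main}
\begin{split}
&\int_\Om\big\{(\sul u)^2-\|\nh^2u\|^2\big\}\,dg
+\frac34\sij\int_\Om([X_i,X_j]u)^2\,dg\\
&\qquad+\sij\int_\Om X_iu\,[[X_i,X_j],X_j]u\,dg
=\int_{\p\Om}\cH\,|\nh u|^2\,d\sigma_H .
\end{split}
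\end{equation}
The last term on the left is zero in step two, and the right-hand side
is zero for $u\in C_0^\infty(\Om)$.
\end{thrm}

Since $[[X_i,X_j],X_j]$ is a vector field, \eqref{main} involves no
third derivatives. Theorem 1.1 of \cite{G} is this statement under two
further hypotheses: that $u\le0$, and that $u$ has continuous horizontal
derivatives of order three on $\overline\Om$. For functions of variable
sign in step two, \cite[Theorem 1.3]{G} bounds the absolute value of the
left-hand side by $\int_{\p\Om}|\cH||\nh u|^2d\sigma_H$. This also
follows from \eqref{main}.

A function $u$ is called \emph{$H_2$-convex} in $\Om$ if $\sul u\ge0$ and
\begin{equation}\label{convex}
\|\nh^2u\|^2\le(\sul u)^2\qquad\text{in }\Om .
\end{equation}
The next two results use only \eqref{convex}.

\begin{thrm}\label{T:comm}
Let $\bG$ have step two. If $u\in C^2(\overline\Om)$ satisfies
\eqref{convex} and $u=0$ on $\p\Om$, then
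\begin{equation}\label{comm}
\sij\int_\Om([X_i,X_j]u)^2\,dg\le\frac43\int_{\p\Om}\cH\,|\nh u|^2\,d\sigma_H .
\end{equation}
In the Heisenberg group $\mathbb H^n$, with its standard basis and
$T=[X_j,X_{n+j}]$, this reads
\[
\int_\Om(Tu)^2\,dg\le\frac{2}{3n}\int_{\p\Om}\cH\,|\nh u|^2\,d\sigma_H .
\]
\end{thrm}

\begin{thrm}\label{T:est}
Let $\bG$ have step two. There is a constant $C=C(\bG,\Om)$ such that
every $u$ as in Theorem \ref{T:comm} satisfies
\begin{equation}\label{est}
\sij\int_\Om([X_i,X_j]u)^2\,dg\le C\int_\Om(\sul u)^2\,dg .
\end{equation}
\end{thrm}

Theorem \ref{T:comm} contains \cite[Theorem 1.6]{G}. The estimate
\eqref{est} is proved in \cite[Theorem 1.8]{G} for domains which have
bounded $\cH$ and satisfy a quantitative starlikeness condition with
respect to the group dilations. Theorem \ref{T:est} requires neither
assumption.

The proof of \eqref{main} in \cite{G} first establishes a Bochner
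formula for $\sul|\nh u|^2$. The third derivatives in it are then
reordered, three different terms are integrated by parts, and the
boundary contributions are combined by means of a level set formula for
$\cH$ from \cite{DGN}. To deduce \eqref{comm}, Bony's maximum principle
is invoked to secure the sign of $u$. We start instead from the last
term on the left of \eqref{main}, expand
\begin{equation}\label{expand}
[[X_i,X_j],X_j]=X_iX_jX_j-2X_jX_iX_j+X_jX_jX_i ,
\end{equation}
and move the leftmost derivative of each product onto the factor $X_iu$.
All the other terms of \eqref{main} come out of this one operation. No
Bochner formula, reordering of derivatives, level set formula or maximum
principle is used.

The closest earlier work is that of Trudinger \cite{T}, and the idea of
using \eqref{expand} to integrate by parts is taken from Section 2 of
his paper. Extending an identity of Guti\'errez and Montanari \cite{GM},
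he uses it to compute the divergence of the linearization of a modified
$2$-Hessian operator. He then derives a monotonicity formula by
integrating along a segment of functions; see also \cite{DGNT} for
monotonicity in Carnot groups. Proposition \ref{P:parts} below is
implicit in that computation (see the proof of Lemma 2.1 and the end of
Section 4 in \cite{T}), though we reach it without the linearization or
the segment. In \cite{T} only the sign of the boundary integral is used,
and curvature does not appear. The contribution of the present paper is
the direct passage from \eqref{expand} to the curvature identity, and
the removal of the hypotheses listed above. A related formula of Reilly
type in $\mathbb H^n$ is due to Montefalcone \cite{M}.

For Theorem \ref{T:est} we follow \cite{G} in using the Rellich identity
of Garofalo and Vassilev \cite{GV}, whose one-line proof we include. In
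place of the generator of the dilations we take a vector field
transversal to $\p\Om$, as is customary in the elliptic theory
\cite[Chapter 5]{N}. This suffices because $\cH\,d\sigma_H$ always has a
bounded density with respect to surface measure, even when $\cH$ is
unbounded.

The paper is arranged as follows. Section \ref{S:prelim} contains the
definitions and the tangential differentiation, and Section
\ref{S:parts} the integration by parts. The three theorems are proved in
Section \ref{S:proofs}.

\section{\textbf{Preliminaries}}\label{S:prelim}

A Carnot group of step $r$ is a connected, simply connected Lie group
whose Lie algebra splits as $V_1\oplus\dots\oplus V_r$, with
$[V_1,V_k]=V_{k+1}$ and $V_{r+1}=\{0\}$. We fix a left-invariant
Riemannian metric for which the layers are orthogonal and
$X_1,\dots,X_m$ is an orthonormal basis of $V_1$. Its gradient, volume
and surface measure are denoted by $\nabla$, $dg$ and $d\sigma$.
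Exponential coordinates identify $\bG$ with a Euclidean space, and the
coordinate $x_1$ corresponding to $X_1$ satisfies $X_1x_1=1$.

Let $\nu$ be the outer unit normal to $\p\Om$, and put
$N_k=\ip{X_k}{\nu}$. The flow of $X_k$ consists of right translations,
which preserve $dg$. Thus $\operatorname{div}X_k=0$, and for
$f,h\in C^1(\overline\Om)$ the divergence theorem gives
\begin{equation}\label{ibp}
\int_\Om f\,X_kh\,dg+\int_\Om h\,X_kf\,dg=\int_{\p\Om}f\,h\,N_k\,d\sigma .
\end{equation}

The angle function, the characteristic set and the perimeter measure of
$\p\Om$ are
\[
W=\Big(\sum_{k=1}^mN_k^2\Big)^{1/2},\qquad \Sigma=\{W=0\},\qquad
d\sigma_H=W\,d\sigma .
\]
In particular $\sigma_H(\Sigma)=0$. On $\p\Om\setminus\Sigma$ the
horizontal unit normal is $\nu^H=W^{-1}\sum_kN_kX_k$. At a point of this
set, complete $\nu^H$ to an orthonormal basis $e_1,\dots,e_{m-1},\nu^H$
of the horizontal space. The vectors $e_a$ are tangent to $\p\Om$, since
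$\ip{e_a}{\nu}=W\ip{e_a}{\nu^H}=0$. The horizontal connection
differentiates components:
$\nabla^H_e\big(\sum_j\zeta_jX_j\big)=\sum_j(e\zeta_j)X_j$ for a
horizontal vector $e$.

\begin{dfn}\label{D:H}
The horizontal mean curvature of $\p\Om\setminus\Sigma$ is
\[
\cH=\sum_{a=1}^{m-1}\ip{\nabla^H_{e_a}\nu^H}{e_a}.
\]
\end{dfn}

The following lemma is the horizontal form of the familiar relation
$\Delta u=u_{\nu\nu}+Hu_\nu$ on a level surface, and has the same proof.

\begin{lemma}\label{L:bdry}
Let $u\in C^2(\overline\Om)$ vanish on $\p\Om$, and set
$\mu=W\,\p_\nu u$. On $\p\Om\setminus\Sigma$ one has
\[
\nh u=\mu\,\nu^H,\qquad \sul u-\ip{\nh^2u\,\nu^H}{\nu^H}=\mu\,\cH .
\]
\end{lemma}

\begin{proof}[\textbf{Proof}]
The first formula is the horizontal projection of
$\nabla u=(\p_\nu u)\nu$. Both $\mu$ and $\nu^H$ are $C^1$ on
$\p\Om\setminus\Sigma$, so we may differentiate it along the tangent
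vector $e_a$. Since $e_a\perp\nu^H$, we get
\[
\ip{\nh^2u\,e_a}{e_a}=\ip{\nabla^H_{e_a}\nh u}{e_a}
=\mu\,\ip{\nabla^H_{e_a}\nu^H}{e_a}.
\]
Now sum over $a$ and recall that $\sul u$ is the trace of $\nh^2u$.
\end{proof}

\begin{rmrk}
For a defining function of $\Om$, the lemma is the formula of
\cite[Proposition 2.3]{G}. Hence our $\cH$ is the one in the theorems of
\cite{G}, and Euclidean balls have positive curvature. The expression
$\sum_a\ip{\nabla^H_{e_a}e_a}{\nu^H}$ in \cite[Definition 2.2]{G} agrees
with it when the normal there is taken to point inward.
\end{rmrk}

\section{\textbf{A double commutator identity}}\label{S:parts}

In this section no boundary condition is imposed on $u$.

\begin{prop}\label{P:parts}
For every $u\in C^2(\overline\Om)$ the left-hand side of \eqref{main}
equals $\int_{\p\Om}B\,d\sigma$, where
\[
B=\sij X_iu\,\big(N_i\,X_jX_ju-2N_j\,X_iX_ju+N_j\,X_jX_iu\big).
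\]
\end{prop}

\begin{proof}[\textbf{Proof}]
Both quantities are continuous on $C^2(\overline\Om)$, where
$C^\infty(\overline\Om)$ is dense, so we may assume that $u$ is smooth.
Put $a_{ij}=X_iX_ju$. By \eqref{expand},
\[
[[X_i,X_j],X_j]u=X_ia_{jj}-2X_ja_{ij}+X_ja_{ji}.
\]
Multiplying by $X_iu$, summing, and applying \eqref{ibp}, we obtain
\begin{equation}\label{parts}
\sij\int_\Om\Big\{X_iu\,[[X_i,X_j],X_j]u
+a_{ii}a_{jj}-2a_{ji}a_{ij}+a_{ji}^2\Big\}\,dg=\int_{\p\Om}B\,d\sigma .
\end{equation}
Here $\sum_{i,j}a_{ii}a_{jj}=(\sul u)^2$. Since
$\sum_{i,j}a_{ji}^2=\sum_{i,j}a_{ij}^2$, we also have
\begin{align*}
\sij\big(a_{ji}^2-2a_{ji}a_{ij}\big)
&=\sij\Big\{\frac34(a_{ij}-a_{ji})^2-\frac14(a_{ij}+a_{ji})^2\Big\}\\
&=\frac34\sij([X_i,X_j]u)^2-\|\nh^2u\|^2 .
\end{align*}
Thus \eqref{parts} and \eqref{main} have the same left-hand side.
\end{proof}

\section{\textbf{Geometric second derivative estimates}}\label{S:proofs}

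\begin{proof}[\textbf{Proof of Theorem \ref{T:main}}]
We evaluate the function $B$ of Proposition \ref{P:parts}. On $\Sigma$
every $N_k$ is zero, so $B=0$. On $\p\Om\setminus\Sigma$ we have
$N_i=W\nu^H_i$, and Lemma \ref{L:bdry} gives $X_iu=\mu\,\nu^H_i$ and
\[
B=\mu W\big(\sul u-\ip{\nh^2u\,\nu^H}{\nu^H}\big)
=\mu^2\,W\cH=\cH\,|\nh u|^2\,W .
\]
Hence $\int_{\p\Om}B\,d\sigma$ is the right-hand side of \eqref{main},
which converges absolutely because $B$ is bounded. Finally, double
commutators vanish in step two, and $\nh u=0$ on $\p\Om$ when
$u\in C^\infty_0(\Om)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T:comm}}]
On the left of \eqref{main} the first term is nonnegative by
\eqref{convex}, and the third is zero. This is \eqref{comm}. In
$\mathbb H^n$ one has $\sum_{i,j}([X_i,X_j]u)^2=2n(Tu)^2$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T:est}}]
Let $\|\cdot\|_2$ be the norm of $L^2(\Om)$, and put
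\[
E=\Big(\sij\|[X_i,X_j]u\|_2^2\Big)^{1/2},\qquad D=\|\sul u\|_2 .
\]
The letter $C$ denotes constants depending only on $\bG$ and $\Om$. Fix
$\phi\in C^2(\overline\Om)$ with $\phi=0$ and $\p_\nu\phi\ge1$ on
$\p\Om$, for instance a large multiple of a defining function. The
vector field $Z=\nabla\phi$ is $C^1$ on $\overline\Om$, and
$\ip{Z}{\nu}\ge1$. Lemma \ref{L:bdry}, applied to $\phi$, shows that
$W|\cH|\le C$ on $\p\Om\setminus\Sigma$. Therefore \eqref{comm} gives
\begin{equation}\label{E1}
E^2\le C\int_{\p\Om}|\nh u|^2\ip{Z}{\nu}\,d\sigma .
\end{equation}

Consider the $C^1$ vector field $F=2(Zu)\nh u-|\nh u|^2Z$. On $\p\Om$
the relation $\nabla u=(\p_\nu u)\nu$ yields
$Zu\,\ip{\nh u}{\nu}=|\nh u|^2\ip{Z}{\nu}$, so $\ip{F}{\nu}$ is the
integrand in \eqref{E1}. By the product rule,
\[
\operatorname{div}F=2\,Zu\,\sul u+2\sum_{i=1}^mX_iu\,[X_i,Z]u
-|\nh u|^2\operatorname{div}Z .
\]
The fields $Z$ and $[X_i,Z]$ and the function $\operatorname{div}Z$ are
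bounded on $\Om$, and $|\nh u|\le|\nabla u|$. The divergence theorem and
the Cauchy--Schwarz inequality thus turn \eqref{E1} into
\begin{equation}\label{E2}
E^2\le C\,\|\nabla u\|_2\,\big(D+\|\nh u\|_2\big).
\end{equation}

Since $u=0$ on $\p\Om$ and $X_1x_1=1$, formula \eqref{ibp} gives
\begin{align*}
\|u\|_2^2&=-2\int_\Om x_1\,u\,X_1u\,dg\le C\,\|u\|_2\,\|\nh u\|_2,\\
\|\nh u\|_2^2&=-\int_\Om u\,\sul u\,dg\le\|u\|_2\,D .
\end{align*}
Hence $\|\nh u\|_2\le CD$. In step two the fields $X_i$ and $[X_i,X_j]$
span the Lie algebra, so
$\|\nabla u\|_2\le C(\|\nh u\|_2+E)\le C(D+E)$. Inserting these bounds
in \eqref{E2}, we find
\[
E^2\le C(D+E)D\le\tfrac12E^2+CD^2 ,
\]
and \eqref{est} follows.
\end{proof}

\begin{thebibliography}{DGNT}

\bibitem[DGN]{DGN} D. Danielli, N. Garofalo and D. M. Nhieu,
\emph{Sub-Riemannian calculus on hypersurfaces in Carnot groups},
Adv. Math. \textbf{215} (2007), 292--378.

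\bibitem[DGNT]{DGNT} D. Danielli, N. Garofalo, D. M. Nhieu and F. Tournier,
\emph{The theorem of Busemann--Feller--Alexandrov in Carnot groups},
Comm. Anal. Geom. \textbf{12} (2004), 853--886.

\bibitem[G]{G} N. Garofalo,
\emph{Geometric second derivative estimates in Carnot groups and convexity},
arXiv:0803.1021 (2008).

\bibitem[GV]{GV} N. Garofalo and D. Vassilev,
\emph{Regularity near the characteristic set in the non-linear Dirichlet
problem and conformal geometry of sub-Laplacians on Carnot groups},
Math. Ann. \textbf{318} (2000), 453--516.

\bibitem[Gr]{Gr} P. Grisvard,
\emph{Elliptic Problems in Nonsmooth Domains}, Pitman, Boston, 1985.

\bibitem[GM]{GM} C. E. Guti\'errez and A. Montanari,
\emph{On the second order derivatives of convex functions on the
Heisenberg group}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{3}
(2004), 349--366.

\bibitem[M]{M} F. Montefalcone,
\emph{An integral formula on the Heisenberg group}, arXiv:1203.5975 (2012).

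\bibitem[N]{N} J. Ne\v{c}as,
\emph{Les m\'ethodes directes en th\'eorie des \'equations elliptiques},
Masson, Paris, 1967.

\bibitem[R]{R} R. C. Reilly,
\emph{Applications of the Hessian operator in a Riemannian manifold},
Indiana Univ. Math. J. \textbf{26} (1977), 459--472.

\bibitem[T]{T} N. S. Trudinger,
\emph{On Hessian measures for non-commuting vector fields},
arXiv:math/0503695 (2005).

\end{thebibliography}

\end{document}
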